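\documentclass{amsart}
\usepackage{amsmath,amssymb,geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}

\title[Scattering on $\R^m\times\T$ above the energy-critical power]{On scattering for the defocusing nonlinear Schr\"odinger equation on $\R^m\times\T$ above the energy-critical power}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove large data scattering in $H^1$ for global weak solutions of the defocusing nonlinear Schr\"odinger equation on $\R^m\times\T$, $m\ge2$, for an explicit interval of powers that starts at the energy-critical one. The interval is $5\le p<17/3$ on $\R^2\times\T$ and $3\le p<13/4$ on $\R^3\times\T$. The data are arbitrary in the scaling-critical Sobolev space, and the solutions become strong after a finite time. Finite mass and energy alone suffice for scattering if $m\ge4$, and in a shorter supercritical interval if $m=3$. No symmetry and no a priori bound on a critical norm are assumed.
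\end{abstract}

\maketitle

\section{Introduction}

The subject of this paper is the defocusing equation
\begin{equation}\label{nls}
(i\partial_t+\Delta)u=F(u)=|u|^{p-1}u,\qquad u(0)=u_0,
\end{equation}
on the waveguide $\R^m_x\times\T_y$, where $\T=\R/2\pi\mathbb Z$. Its mass, energy and critical regularity are
\[
M(u)=\int|u|^2,\qquad E(u)=\int\frac{|\nabla u|^2}{2}+\frac{|u|^{p+1}}{p+1},\qquad s_c=\frac{m+1}2-\frac2{p-1}.
\]
The equation is energy critical when $s_c=1$, that is $p=1+\frac4{m-1}$, and energy supercritical for larger $p$. We begin with the earlier results.

In \cite{HP}, Z. Hani and B. Pausader proposed that scattering on $\R^m\times\T^n$ should hold for $1+\frac4m\le p\le1+\frac4{m+n-2}$. In \cite{TV}, N. Tzvetkov and N. Visciglia proved it in the interior of this range for $n=1$.

In \cite{Z}, Z. Zhao reached the upper endpoint for $n=1$ and $m=2,3$. He showed that the quintic equation on $\R^2\times\T$ and the cubic equation on $\R^3\times\T$ have global strong solutions that scatter, for all $H^1$ data. His proof uses concentration compactness and the Euclidean theorems of \cite{CKSTT,RV}. This is the result that we extend.

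Above the endpoint, Y. Luo \cite{Luo} proved scattering on waveguides for small data in critical spaces. Large data results on Euclidean space include those of \cite{KV}, where the critical norm is assumed to stay bounded, and of \cite{BDSW}, for special classes of data. In \cite{MRRS}, F. Merle, P. Rapha\"el, I. Rodnianski and J. Szeftel showed that smooth solutions of some supercritical defocusing equations blow up.

\medskip\noindent\textbf{A word on the notion of solution:} Since global regularity is not available above the endpoint, we use the classical construction of weak solutions by compactness (compare \cite{GV}). We reduce the growth of $F$ on $\{|u|>k\}$, solve the resulting equation, and let $k\to\infty$ along a subsequence. We call the result a \emph{limit solution} (Definition \ref{def}). Limit solutions exist for all $u_0\in H^1\cap L^{p+1}$. They are global, solve \eqref{nls} in distributions, conserve mass and satisfy $E(u(t))\le E(u_0)$. They coincide with a bounded $H^1$ solution for as long as one exists.

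\medskip
Our results concern the range
\begin{equation}\label{range}
1+\frac4{m-1}\le p<p_m:=1+\frac4{m-1}+\frac{2}{m^2-1}.
\end{equation}
Thus $p_2=17/3$ and $p_3=13/4$. In this range $H^{s_c}\subset H^1\cap L^{p+1}$.

\begin{theorem}\label{A}
Let $m\ge2$, let $p$ satisfy \eqref{range}, and let $u_0\in H^{s_c}(\R^m\times\T)$. Then for every limit solution $u$ of \eqref{nls} there are $u^\pm\in H^1(\R^m\times\T)$ with
\begin{equation}\label{scat}
\lim_{t\to\pm\infty}\|u(t)-e^{it\Delta}u^\pm\|_{H^1(\R^m\times\T)}=0.
\end{equation}
Moreover, there is $T_*=T_*(u_0)$ such that on $\{|t|\ge T_*\}$ the solution is continuous in $H^1$ and its scattering norm, defined in \eqref{Z}, is finite.
\end{theorem}

For $m\ge3$ we can also treat data below the critical regularity.

\begin{theorem}\label{B}
Suppose that $m\ge4$ and $p$ satisfies \eqref{range}, or that $m=3$ and $3\le p<(25+\sqrt{129})/12=3.029\ldots$. Then \eqref{scat} holds for every $u_0\in H^1\cap L^{p+1}(\R^m\times\T)$ and every limit solution.
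\end{theorem}

\noindent\textbf{Comparison with the energy-critical problems:} At the left endpoint of \eqref{range} we have $H^{s_c}=H^1$, and for $m=2,3$ the limit solution is the solution of \cite{Z} (see the end of Section 5). So the scattering statements of both main theorems of \cite{Z} persist on an interval of supercritical powers which does not depend on the data.

\medskip\noindent\textbf{A word on what remains open:} The statement one would like is \eqref{scat} for all supercritical $p$ and all data of finite mass and energy. We do not reach $p\ge p_m$, and for $m=2$, $p>5$ we need more than finite energy. When $s_c>1$ we also do not prove uniqueness, regularity on $[-T_*,T_*]$, or convergence in $H^{s_c}$.

\medskip
The main tool is a Morawetz estimate whose weight solves a Monge--Amp\`ere equation. It is an analogue of D. Serre's estimate for gases \cite{S}, from which we take the idea of such a weight. The Schr\"odinger stress tensor is not positive. The additional term turns out to have a good sign, by differentiating the Monge--Amp\`ere equation twice as in the work of A. Kolesnikov \cite{K}. The resulting spacetime norm is supercritical, but it gives subcritical information at most individual times.

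For Theorem \ref{A}, we show that the free wave issued from such a time has small scattering norm. This resembles Leray's eventual regularity argument and the scattering criterion in \cite{T1}. The circle provides no decay, so part of the necessary regularity in $y$ is taken from the energy. For Theorem \ref{B}, we use the double Duhamel argument of \cite{CKSTT,T2} at such a time.

\medskip\noindent\textbf{Organization:} Section 2 contains the linear estimates and the construction of limit solutions. The spacetime estimate is proved in Section 3 and a small-data result in Section 4. Theorems \ref{A} and \ref{B} are proved in Sections 5 and 6.

\section{Notation and Preliminaries}

We assume \eqref{range} throughout and write
\[
d=m+1,\quad \alpha=p-1,\quad \ell=\alpha+2+\frac2d,\quad r=\alpha+2,\quad \gamma=\frac{m\alpha}{2r},\quad q=\frac2\gamma,\quad \lambda=\frac m2-\frac2\alpha .
\]
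Then $s_c=\lambda+\frac12$, and $p<p_m$ is equivalent to
\begin{equation}\label{key}
m\alpha<\ell+2.
\end{equation}
It implies $(m-2)\alpha<4$, so that
\begin{equation}\label{exps}
\tfrac12\le\lambda<\gamma<1,\qquad \gamma-\lambda=\tfrac2\alpha(1-\gamma).
\end{equation}
Implicit constants may depend on the exponents and on $M(u_0)$, $E(u_0)$. They depend on the truncation parameter $k$ only when we write $\lesssim_k$. We denote by $P_N$, $N=1,2,4,\dots$, the smooth Littlewood--Paley projections on $\R^m\times\T$, with the low frequencies included in $P_1$. By time reversal it is enough to study $t\to+\infty$.

\medskip\noindent\textbf{Linear estimates.} As in \cite{TV}, we regard $u$ as a function of $(t,x)$ with values in $H^\sigma_y$. Since $e^{it\partial_y^2}$ is unitary on that space,
\begin{equation}\label{disp}
\|e^{it\Delta}h\|_{L^b_xH^\sigma_y}\lesssim|t|^{-m(\frac12-\frac1b)}\|h\|_{L^{b'}_xH^\sigma_y},\qquad 2\le b\le\infty .
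\end{equation}
Call $(q_1,r_1)$ admissible if $2\le q_1\le\infty$, $r_1<\infty$ and $\frac2{q_1}=m(\frac12-\frac1{r_1})$. The pair $(q,r)$ is admissible. Applying the Strichartz estimates \cite{KT} to each Fourier mode in $y$ and using Minkowski's inequality, we get, for admissible pairs and $t_0\in I$,
\begin{equation}\label{str}
\|u\|_{L^{q_1}_IL^{r_1}_xH^\sigma_y}\lesssim\|u(t_0)\|_{L^2_xH^\sigma_y}+\|(i\partial_t+\Delta)u\|_{L^{q_2'}_IL^{r_2'}_xH^\sigma_y}.
\end{equation}

We use two facts on $\T$. The first is Agmon's inequality
\begin{equation}\label{agmon}
\|h\|_{L^\infty}\lesssim\|h\|_{H^{\sigma_1}}^{\eta}\|h\|_{H^{\sigma_2}}^{1-\eta},\qquad \sigma_1<\tfrac12<\sigma_2,\quad\eta\sigma_1+(1-\eta)\sigma_2=\tfrac12 .
\end{equation}
The second follows from the description of $H^\sigma$ by differences: if $\Phi(0)=0$ and $\Phi$ is $K$-Lipschitz on the disc of radius $\|h\|_{L^\infty}$, then
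\begin{equation}\label{comp}
\|\Phi(h)\|_{H^\sigma}\lesssim K\|h\|_{H^\sigma},\qquad0\le\sigma\le1 .
\end{equation}

\noindent\textbf{Limit solutions.} Fix a smooth positive function $f$ on $(0,\infty)$ such that $f(s)=s^\alpha$ for $s\le1$, $f$ is a multiple of $s^{\alpha/r}$ for $s\ge2$, and $\alpha/r\le sf'/f\le\alpha$. For integers $k\ge1$ put
\[
f_k(s)=k^\alpha f(s/k),\qquad F_k(z)=f_k(|z|)z,\qquad G_k(s)=\int_0^sf_k(\tau)\tau\,d\tau .
\]
Then $F_k=F$ on $\{|z|\le k\}$, and
\[
f_k(s)\le s^\alpha,\qquad f_k(s)\lesssim_ks^{\alpha/r},\qquad G_k(s)\simeq s^2f_k(s),\qquad |F_k'(z)|\lesssim f_k(|z|).
\]

\begin{lemma}\label{approx}
Let $u_0\in H^1\cap L^{p+1}$. The problem $(i\partial_t+\Delta)u_k=F_k(u_k)$, $u_k(0)=u_0$, has a solution $u_k\in C(\R;H^1)$, unique in $L^\infty_{loc}H^1$. It conserves the mass and the energy
\[
E_k(u_k)=\int\tfrac12|\nabla u_k|^2+G_k(|u_k|)\le E(u_0).
\]
The sequence $(u_k)$ is relatively compact in $C_{loc}(\R;L^2)$. Each limit point solves \eqref{nls} in distributions, conserves mass and satisfies $E(u(t))\le E(u_0)$.
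\end{lemma}

\begin{proof}
Since $\|u\|_{L^2_xL^\infty_y}\lesssim\|u\|_{H^1}$, we have
\begin{equation}\label{fk}
\|f_k(|u|)\|_{L^{2r/\alpha}_xL^\infty_y}\lesssim_k\|u\|_{H^1}^{\alpha/r},\qquad
\|(F_k(u),\nabla F_k(u))\|_{L^{r'}_xL^2_y}\lesssim_k\|u\|_{H^1}^{1+\alpha/r}.
\end{equation}
For the same reason, $F_k$ is Lipschitz from $L^2$ to $L^{r'}_xL^2_y$ on bounded subsets of $H^1$. By \eqref{str}, the Duhamel map is a contraction on a ball of $L^\infty_IH^1$ with the metric of $L^\infty_IL^2$, where $|I|$ depends only on $k$ and the $H^1$ norm of the data. This gives local existence and uniqueness, and $u_k,\nabla u_k\in L^q_IL^r_xL^2_y$.

Since $\alpha/r<2/m$, the map $F_k:H^1\to L^2$ is continuous. Mass conservation follows. With $J=P_{\le N}$,
\[
\tfrac d{dt}E_k(Ju_k)=\re\big\langle F_k(Ju_k)-JF_k(u_k),\ i\Delta Ju_k-iJF_k(u_k)\big\rangle .
\]
As $N\to\infty$, the first entry tends to $0$ in $L^2$, and its gradient is bounded and tends weakly to $0$ in $L^{r'}_xL^2_y$. Also $\nabla Ju_k$ converges in $L^q_IL^r_xL^2_y$. Hence $E_k$ is conserved and $u_k$ is global.

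For a smooth cutoff $\chi$ we have $|\frac d{dt}\int\chi(x/R)|u_k|^2|\lesssim R^{-1}$. So on a bounded time interval all $u_k(t)$ lie in one compact subset of $L^2$. For $\Lambda\ge1$,
\begin{equation}\label{split}
|F_k(u_k)|1_{|u_k|\le\Lambda}\le\Lambda^\alpha|u_k|,\qquad\|F_k(u_k)1_{|u_k|>\Lambda}\|_{L^1_{x,y}}\lesssim\Lambda^{-1}.
\end{equation}
Thus $\partial_tu_k$ is bounded in $H^{-d}$, and the Arzel\`a--Ascoli theorem gives compactness. By \eqref{split}, $F_k(u_k)\to F(u)$ in $L^1_{loc}$ along a convergent subsequence. The energy inequality follows from lower semicontinuity.
\end{proof}

\begin{definition}\label{def}
A \emph{limit solution} of \eqref{nls} is a limit point of $(u_k)$ in $C_{loc}(\R;L^2)$.
\end{definition}

\noindent\emph{Remark.} If $0\in I$, a solution of \eqref{nls} in $L^\infty(I;H^1\cap L^\infty)$ equals $u_k$ on $I$ for all large $k$, by uniqueness. It therefore equals every limit solution on $I$.

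\section{Global spacetime estimate}

Set
\[
D(t)=\int_{\R^m\times\T}|u_k(t)|^{2+2/d}f_k(|u_k(t)|)\,dx\,dy .
\]
Without the truncation this would be $\|u(t)\|_{L^\ell}^\ell$.

\begin{theorem}\label{mor}
For every interval $I$ with $|I|\ge1$ we have $\int_ID(t)\,dt\lesssim|I|^{1/d}$.
\end{theorem}

We first prove an inequality for smooth densities on a torus. We write $A:B=\tr(AB)$ for symmetric matrices.

\begin{lemma}\label{torus}
Let $\Omega=\prod_{i=1}^d\R/L_i\mathbb Z$ and let $I$ be a compact interval. Let $\rho>0$, $\Pi\ge0$, a vector field $j$ and a symmetric matrix field $S$ be smooth on $I\times\Omega$. Assume that
\begin{gather}
\partial_t\rho+\dv j=0,\qquad\partial_tj+\dv S+\nabla\Pi=\nabla\Delta\rho,\label{laws}\\
S\xi\cdot\xi-2(aj+b\nabla\rho)\cdot\xi+(a^2+b^2)\rho\ge0\qquad(\xi\in\R^d,\ a,b\in\R).\label{pos}
\end{gather}
Let $M=\int_\Omega\rho$ and $\mu_1,\dots,\mu_d\in(0,1]$. Then
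\[
\Big(\frac{\mu_1\cdots\mu_d}M\Big)^{\frac1d}\int_I\!\int_\Omega\rho^{\frac1d}\Pi\le C_d\Big(\|j\|_{L^\infty_tL^1}+|I|\max_i\frac{\mu_i}{L_i}\,\|\tr S+\Pi\|_{L^\infty_tL^1}\Big).
\]
\end{lemma}

\begin{proof}
We use the following theorem of Y. Y. Li (\cite{Li}, see also \cite{CL}). If $\Gamma$ is a constant positive definite matrix and $h$ is a smooth positive function with mean $\det\Gamma$ on a flat torus, then there is a unique smooth $\varphi$ of mean zero with $\Gamma+\nabla^2\varphi>0$ and $\det(\Gamma+\nabla^2\varphi)=h$.

Take $\Gamma=\operatorname{diag}(\mu_i/L_i)$ and solve, for each $t$,
\begin{equation}\label{MA}
\det A=\frac{\mu_1\cdots\mu_d}M\,\rho,\qquad A=\Gamma+\nabla^2\varphi>0 .
\end{equation}
The matrix $\rho A^{-1}$ is a constant multiple of the cofactor matrix of $A$, so it is divergence free. The linearization of \eqref{MA} is thus a multiple of $\dv(\rho A^{-1}\nabla\,\cdot\,)$, which is invertible on H\"older spaces of functions of mean zero. By the implicit function theorem, $\varphi$ is smooth in $t$. Since $\varphi$ is periodic and $\partial_i^2\varphi\ge-\mu_i/L_i$, we have $|\partial_i\varphi|\le\mu_i\le1$.

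Let $\mathcal M(t)=\int j\cdot\nabla\varphi$, so that $|\mathcal M|\le\sqrt d\,\|j\|_{L^1}$. By \eqref{laws},
\begin{equation}\label{der}
\mathcal M'=\int A:(S-\nabla^2\rho)+\int\Pi\tr A-\int(\Gamma:S+\Pi\tr\Gamma)+\int j\cdot\nabla\varphi_t .
\end{equation}
Differentiating \eqref{MA} in time gives $\dv(\rho A^{-1}\nabla\varphi_t+j)=0$. Hence
\[
X:=\int\rho A^{-1}\nabla\varphi_t\cdot\nabla\varphi_t=-\int j\cdot\nabla\varphi_t\le X^{\frac12}\Big(\int\frac{Aj\cdot j}\rho\Big)^{\frac12},
\]
and the last term of \eqref{der} is at least $-\int Aj\cdot j/\rho$. Minimizing \eqref{pos} in $a,b$ gives $S\ge(j\otimes j+\nabla\rho\otimes\nabla\rho)/\rho$. So the first and last terms of \eqref{der} add up to at least
\[
\int A:\Big(\frac{\nabla\rho\otimes\nabla\rho}\rho-\nabla^2\rho\Big)=-\int\rho\,A:\nabla^2\log\rho .
\]

We claim that this is nonnegative. Differentiating the logarithm of \eqref{MA} twice,
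\[
\partial_i\partial_l\log\rho=A^{-1}:\nabla^2A_{il}-Q_{il},\qquad Q_{il}=\tr(A^{-1}\partial_iA\,A^{-1}\partial_lA).
\]
Here $Q\ge0$, as it is the Gram matrix of the matrices $A^{-1/2}(\partial_iA)A^{-1/2}$. Integrating by parts and using $\dv(\rho A^{-1})=0$,
\[
-\int\rho\,A:\nabla^2\log\rho=\sum_{i,l}\int\rho A^{-1}\nabla A_{il}\cdot\nabla A_{il}+\int\rho\,A:Q\ge0 .
\]
Therefore $\mathcal M'\ge\int\Pi\tr A-\int(\Gamma:S+\Pi\tr\Gamma)$. Now use $\tr A\ge d(\det A)^{1/d}$ and integrate over $I$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{mor}]
Write $u=u_k$ and
\[
\rho=|u|^2,\quad j=2\im(\bar u\nabla u),\quad S=4\re(\nabla\bar u\otimes\nabla u),\quad\Pi=2\int_0^{|u|}s^2f_k'(s)\,ds\simeq|u|^2f_k(|u|).
\]
These are bounded in $L^\infty_tL^1$. The local conservation laws \eqref{laws} hold in distributions, as one sees by mollifying the equation, because $u\in C_tH^1$ and $F_k(u)\in C_tL^2$. The left side of \eqref{pos} equals $|2\xi\cdot\nabla u-(b+ia)u|^2$.

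Sum the four fields over the translations of $x$ by $L\mathbb Z^m$. This gives fields on $(\R/L\mathbb Z)^m\times\T$. It does not increase the $L^1$ norms, and it does not decrease $\int\rho^{1/d}\Pi$. Next convolve with a nonnegative spacetime mollifier and add a small positive constant to $\rho$. All these operations preserve \eqref{laws} and \eqref{pos}, which are linear in the fields.

Apply Lemma \ref{torus} with $\mu_1=\dots=\mu_m=1$ and $\mu_d=|I|^{-1}$. Removing the mollifier and the constant by Fatou's lemma, we get
\[
|I|^{-1/d}\int_ID\,dt\lesssim1+|I|\big(L^{-1}+|I|^{-1}\big).
\]
Take $L=|I|$.
\end{proof}

We record two consequences. The first is that $D$ controls some regularity of the nonlinearity.

\begin{lemma}\label{reg}
Let $0\le\theta\le1$ and $a=(\alpha+1-\theta)/\ell$. Suppose that $\frac1b:=a+\frac\theta2$ lies in $[\frac12+\frac1m,1]$. Then
\[
\|F_k(u_k(t))\|_{L_x^{2m/(m+2)}H^\sigma_y}\lesssim D(t)^a\qquad\text{for }\ 0\le\sigma<\theta+1-d\big(\tfrac1b-\tfrac12\big).
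\]
\end{lemma}

\begin{proof}
Let $R=\max(|z|,|z'|)$. Since $f_k(R)^{1-a}\le R^{\alpha(1-a)}$,
\[
|F_k(z)-F_k(z')|\lesssim f_k(R)R^{1-\theta}|z-z'|^\theta\le\big(R^{2+2/d}f_k(R)\big)^a|z-z'|^\theta .
\]
By H\"older's inequality and the $H^1$ bound, $g=F_k(u_k(t))$ satisfies $\|g\|_{L^b}\lesssim D^a$ and $\|g(\cdot+h)-g\|_{L^b}\lesssim|h|^\theta D^a$ for $h\in\R^d$. Hence $\|P_Ng\|_{L^b}\lesssim N^{-\theta}D^a$. Bernstein's inequality in $y$ and in $x$ gives
\[
\|P_Ng\|_{L_x^{2m/(m+2)}H^\sigma_y}\lesssim N^{\sigma+d(\frac1b-\frac12)-1-\theta}D^a,
\]
which is summable in $N$.
\end{proof}

The second selects the times at which we shall work.

\begin{lemma}[Good times]\label{good}
Let $\omega\ge0$ satisfy $\int_I\omega\lesssim|I|^{1/d}$ whenever $|I|\ge1$. For every $T\ge1$ there is $t_0\in[T,2T]$ with
\begin{equation}\label{avg}
\omega(t_0)\lesssim T^{-m/d},\qquad\frac1\tau\int_{|t-t_0|\le\tau}\omega\,dt\lesssim\max(T,\tau)^{-m/d}\quad\text{for all }\tau>0 .
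\end{equation}
Consequently, if $0<a\le1$ and $0<\kappa<am/d$, then
\begin{equation}\label{riesz}
\int_\R|t-t_0|^{\kappa-1}\omega(t)^a\,dt\lesssim T^{\kappa-am/d}.
\end{equation}
\end{lemma}

\begin{proof}
Apply Chebyshev's inequality and the weak $(1,1)$ maximal inequality to $\omega1_{[0,3T]}$, whose integral is $O(T^{1/d})$. This gives a $t_0$ satisfying \eqref{avg} for $\tau\le T$. For $\tau>T$ use the hypothesis directly. By Jensen's inequality, the integral in \eqref{riesz} is $\lesssim\sum_{\tau\in2^{\mathbb Z}}\tau^\kappa\max(T,\tau)^{-am/d}$.
\end{proof}

\section{Scattering norm and small-data result}

Let $0<\eps<\frac12(\gamma-\lambda)$. Its value, which depends only on $m$ and $p$, will be fixed in Section 5. The scattering norm is
\begin{equation}\label{Z}
\|u\|_{Z(I)}=\sum_\pm\|u\|_{L^{q_\pm}_IL^r_xH_y^{1/2\pm\eps}},\qquad\frac2{q_\pm}=\gamma-\lambda\pm\eps .
\end{equation}
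Note that $q<q_\pm<\infty$. By \eqref{str} and the Sobolev embedding of order $\lambda\mp\eps$ in $x$,
\begin{equation}\label{linZ}
\|e^{it\Delta}h\|_{Z(\R)}\lesssim\|h\|_{H^{s_c}} .
\end{equation}
The next lemma follows the method of \cite{CW,TV}. Using two regularities in $y$ allows us to work exactly at the level $H^{s_c}$.

\begin{lemma}\label{small}
There is $\delta_0>0$, independent of $k$, with the following property. If $I$ is an interval with left endpoint $t_0$ and $\|e^{i(t-t_0)\Delta}u_k(t_0)\|_{Z(I)}\le\delta\le\delta_0$, then
\[
\|u_k\|_{Z(I)}\le2\delta,\qquad\|(u_k,\nabla u_k)\|_{L^q_IL^r_xL^2_y}+\|(F_k(u_k),\nabla F_k(u_k))\|_{L^{q'}_IL^{r'}_xL^2_y}\lesssim1 .
\]
\end{lemma}

\begin{proof}
Let $J=[t_0,t_1]\subset I$. By \eqref{fk}, \eqref{disp} and $\gamma<1$, the Duhamel term is bounded in $L^r_xH^1_y$ on $J$. So $\|u_k\|_{Z(J)}$ is finite, is continuous in $t_1$, and vanishes at $t_1=t_0$.

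Put $w(t)=\|u_k(t)\|_{L^r_xL^\infty_y}^\alpha$. By \eqref{exps} we have $\frac\alpha2(\frac1{q_+}+\frac1{q_-})=1-\gamma$. Hence \eqref{agmon} and \eqref{comp} give
\begin{equation}\label{w}
\|w\|_{L^{1/(1-\gamma)}(J)}\lesssim\|u_k\|_{Z(J)}^\alpha,\qquad\|F_k(u_k)\|_{L^{r'}_xH_y^{1/2\pm\eps}}\lesssim w\,\|u_k\|_{L^r_xH_y^{1/2\pm\eps}} .
\end{equation}
We use \eqref{disp} with $b=r$, for which the decay is $|t|^{-\gamma}$. Since $0<1/q_\pm<\gamma$, the Hardy--Littlewood--Sobolev inequality yields $\|u_k\|_{Z(J)}\le\delta+C\|u_k\|_{Z(J)}^{1+\alpha}$. The first claim follows by continuity.

The quantity $Y=\|(u_k,\nabla u_k)\|_{L^q_JL^r_xL^2_y}$ is finite. Since $\frac1{q'}=\frac1q+1-\gamma$, the norm of $(F_k(u_k),\nabla F_k(u_k))$ in $L^{q'}_JL^{r'}_xL^2_y$ is $\lesssim\delta^\alpha Y$. By \eqref{str}, $Y\lesssim1+\delta^\alpha Y$, which gives the second claim.
\end{proof}

\section{Large data scattering}

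The main step is to show that everything the nonlinearity has produced up to a good time is small in $Z$ from that time on.

\begin{lemma}\label{past}
If $\eps$ is small enough, there is $c>0$ such that the following holds. Let $T\ge1$, let $t_0$ be given by Lemma \ref{good} with $\omega=D$, and let
\[
\phi(t)=e^{i(t-t_0)\Delta}u_k(t_0)-e^{it\Delta}u_0=-i\int_0^{t_0}e^{i(t-s)\Delta}F_k(u_k(s))\,ds .
\]
Then $\|\phi\|_{Z([t_0,\infty))}\lesssim T^{-c}$.
\end{lemma}

\begin{proof}
\emph{Step 1: choice of exponents.} Take
\[
\theta=\frac{(1+\frac2m)\ell-2\alpha-2}{\ell-2},\qquad a=\frac{\alpha+1-\theta}\ell ,
\]
so that $a+\frac\theta2=\frac12+\frac1m$. The upper limit for $\sigma$ in Lemma \ref{reg} is then $\sigma_0=\theta-\frac1m$. By \eqref{key},
\[
1-\sigma_0=\frac{2\alpha-(\ell+2)/m}{\ell-2}<\frac\alpha{m\alpha-4}=\frac1{2\lambda}\le1 .
\]
In particular $\sigma_0>0$ and $\theta>0$. The condition $\theta\le1$ is equivalent to $m\alpha\ge\ell$, which holds because $(m-1)\alpha\ge4$. So Lemma \ref{reg} applies, and we may fix $\sigma\in(0,\sigma_0)$ with $\lambda(1-\sigma)<\frac12$. Put $\eta=\lambda+2\eps<\gamma$, and fix $\eps$ so small that
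\begin{equation}\label{epsi}
\eta(1-\sigma)\le\frac12-\eps,\qquad\frac{3\eps}{2\eta}<\frac{am}d .
\end{equation}

\emph{Step 2: a small bound with little regularity in $y$.} Let $r_1=\frac{2m}{m-2}$, with $r_1=\infty$ if $m=2$. For $s<t_0<t$ and $0<\kappa<am/d$ we have $(t-s)^{-1}\le(t-t_0)^{-\kappa}(t_0-s)^{\kappa-1}$. By \eqref{disp}, Lemma \ref{reg} and \eqref{riesz},
\[
\|\phi(t)\|_{L^{r_1}_xH^\sigma_y}\lesssim\int_0^{t_0}\frac{D(s)^a}{t-s}\,ds\lesssim T^{-am/d}\Big(\frac{t-t_0}T\Big)^{-\kappa}.
\]
Let $0<1/q_1<am/d$. Using some $\kappa<1/q_1$ for $t-t_0\le T$ and some $\kappa>1/q_1$ for $t-t_0>T$, we get
\begin{equation}\label{low}
\|\phi\|_{L^{q_1}_{[t_0,\infty)}L^{r_1}_xH^\sigma_y}\lesssim T^{\frac1{q_1}-\frac{am}d}.
\end{equation}

\emph{Step 3: interpolation with the energy.} The function $\phi$ is a free wave with $\|\phi\|_{H^1}\lesssim1$. Let $(q_2,r_2)$ be the admissible pair with $\frac2{q_2}=\frac{\gamma-\eta}{1-\eta}\in(0,1)$. By \eqref{str},
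\begin{equation}\label{high}
\|\phi\|_{L^{q_2}_tL^{r_2}_xH^1_y}\lesssim1 .
\end{equation}
The first condition in \eqref{epsi} gives $\|\phi\|_{H_y^{1/2\pm\eps}}\le\|\phi\|_{H^\sigma_y}^\eta\|\phi\|_{H^1_y}^{1-\eta}$. Take $\frac1{q_1}=\frac{(2\pm1)\eps}{2\eta}$, which is allowed by the second condition. Then
\[
\frac1r=\frac\eta{r_1}+\frac{1-\eta}{r_2},\qquad\frac1{q_\pm}=\frac\eta{q_1}+\frac{1-\eta}{q_2}.
\]
The lemma follows from \eqref{low}, \eqref{high} and H\"older's inequality.
\end{proof}

\begin{proof}[Proof of Theorem \ref{A}]
By \eqref{linZ}, $\|e^{it\Delta}u_0\|_{Z([T,\infty))}\to0$ as $T\to\infty$. Together with Lemma \ref{past}, this gives a $T$ independent of $k$, and for each $k$ a time $t_0\in[T,2T]$, such that
\[
\|e^{i(t-t_0)\Delta}u_k(t_0)\|_{Z([t_0,\infty))}\le\delta_0 .
\]
So the bounds of Lemma \ref{small} hold on $I=[2T,\infty)$ for all $k$. By weak compactness they pass to any limit solution $u$. Thus $\|u\|_{Z(I)}\le2\delta_0$ and $F(u),\nabla F(u)\in L^{q'}_IL^{r'}_xL^2_y$. By \eqref{str}, for $2T\le t<t'$,
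\[
\|e^{-it'\Delta}u(t')-e^{-it\Delta}u(t)\|_{H^1}\lesssim\|(F(u),\nabla F(u))\|_{L^{q'}_{[t,t']}L^{r'}_xL^2_y}.
\]
Hence $e^{-it\Delta}u(t)$ is continuous in $H^1$ on $I$ and converges as $t\to\infty$.
\end{proof}

\noindent\emph{Remark.} Let $s_c=1$ and $m=2,3$, and let $v$ be the solution of \cite{Z}. We check that every limit solution $u$ equals $v$. The solution $v$ conserves energy and lies in the space $X^1$ of that paper, which embeds in $U^b_\Delta H^1$ for every $b>2$ (see \cite[Section 2.2]{HP}). By \eqref{linZ} and \eqref{str}, $v\in Z(\R)\cap L^q_tL^r_xL^2_y$.

Suppose that $u(t_0)=v(t_0)$. Since $E_k(u_k)\le E(v(t_0))$, the convergence $u_k(t_0)\to v(t_0)$ along the subsequence is strong in $H^1$. So Lemma \ref{small} applies, with $\delta$ as small as we like, on a short interval $J$ independent of large $k$. As in its proof,
\[
\|u-v\|_{L^q_JL^r_xL^2_y}\lesssim(\|u\|_{Z(J)}+\|v\|_{Z(J)})^\alpha\|u-v\|_{L^q_JL^r_xL^2_y},
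\]
and $u=v$ on $J$. By continuity in $L^2$, $u=v$ for all times.

\section{Data of finite energy}

We now assume the hypotheses of Theorem \ref{B}. The free wave $e^{it\Delta}u_0$ need not lie in $Z$, so Lemma \ref{small} is not available. Instead we show that the Duhamel integrals before and after a good time are almost orthogonal. Write $u=u_k$ and
\[
\mathcal B(t_0)=\int_0^{t_0}\!\!\int_{t_0}^\infty\big|\big\langle e^{i(s'-s)\Delta}F_k(u(s)),F_k(u(s'))\big\rangle_{H^1}\big|\,ds'\,ds .
\]
By \eqref{fk} and \eqref{disp}, the integrand is well defined and is $\lesssim_k|s'-s|^{-\gamma}$.

\begin{lemma}\label{dd}
There is $c>0$ such that for all $T\ge1$ and all $k$ there is $t_0\in[T,2T]$ with
\[
\int G_k(|u(t_0)|)+\mathcal B(t_0)\lesssim T^{-c}.
\]
\end{lemma}

\begin{proof}
Let $v=f_k(|u|)^{1/\alpha}$. Then $v\le|u|$, $|\nabla v|\le|\nabla u|$ and $\int v^\ell\le D$. By \eqref{range} we have $2<d\alpha/2<\ell$. So for some $c_1>0$,
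\[
\int G_k(|u|)\lesssim\|v\|_{L^{d\alpha/2}}^\alpha\|u\|_{L^{2d/(d-2)}}^2\lesssim D^{c_1}.
\]
We shall take $t_0$ from Lemma \ref{good} with some $\omega\ge D$, so only $\mathcal B(t_0)$ remains to be estimated.

\medskip\noindent\textbf{The case $m\ge4$.} Take $\omega=D$ and let $U=\|v\|_{L^\infty_y}$. The fundamental theorem of calculus in $y$ gives $U^{1+\ell/2}\lesssim\|v\|_{L^\ell_y}^{\ell/2}\|v\|_{H^1_y}$. Thus $\int U^{1+\ell/2}dx\lesssim D^{1/2}$, and also $\int U^2dx\lesssim1$.

By \eqref{key}, $2<b\alpha<1+\ell/2$ when $b>m/2$ is close to $m/2$. H\"older's inequality then gives
\[
\|U^\alpha\|_{L^b_x}\lesssim D^a,\qquad a=\frac{b\alpha-2}{b(\ell-2)}\in(0,1).
\]
As $b\downarrow m/2$, the number $a$ has a positive limit, while $\kappa:=1-\frac m{2b}$ decreases to $0$. Fix $b$ with $\kappa<am/d$.

Since $b>2$, we can define $r_3$ by $\frac1{r_3'}=\frac12+\frac1b$. Then $F_k(u)$ and $\nabla F_k(u)$ have norm $O(D^a)$ in $L^{r_3'}_xL^2_y$, and the corresponding decay in \eqref{disp} is $|t|^{-m/b}=|t|^{2\kappa-2}$. For $s<t_0<s'$ we have $(s'-s)^2\ge(s'-t_0)(t_0-s)$. Therefore, by \eqref{riesz},
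\[
\mathcal B(t_0)\lesssim\Big(\int_\R|s-t_0|^{\kappa-1}D(s)^a\,ds\Big)^2\lesssim T^{2(\kappa-am/d)} .
\]

\noindent\textbf{The case $m=3$.} The argument above needs $b\ge2$, which is not available here. We compensate by using the oscillation of the flow on $\T$.

\emph{Step 1: regularity of the coefficients.} Apply Lemma \ref{reg} with $\theta=\frac\alpha2-\frac14$, for which $a=\frac12$. It gives $\|F_k(u)\|_{L^{6/5}_xH^\beta_y}\lesssim D^{1/2}$ for $0<\beta<\frac{5-2\alpha}4$. By \eqref{str} with the pair $(2,6)$ and Theorem \ref{mor}, the function
\[
\omega(t)=D(t)+\|u(t)\|_{L^6_xH^\beta_y}^2
\]
satisfies the hypothesis of Lemma \ref{good}. We take $t_0$ from that lemma.

Let $\sigma=1-(\alpha-1)(1-\frac32\beta)$. As $\beta\uparrow\frac{5-2\alpha}4$, it increases to $1-\frac18(\alpha-1)(6\alpha-7)\le\frac38$. The restriction on $p$ says exactly that this limit exceeds $\frac13$. We fix $\beta$ so that $\frac13<\sigma<\frac38$.

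Each component of $(F_k(u),\nabla F_k(u))$ is a sum of terms $Vz$, where $\|z\|_{L^\infty_tL^2}\lesssim1$ and $V$ is $f_k(|u|)$ or a first derivative of $F_k$ evaluated at $u$. These functions of $u$ have Lipschitz constant $O(R^{\alpha-1})$ on the disc of radius $R$. By \eqref{comp}, \eqref{agmon} and interpolation,
\[
\|V\|_{H^\sigma_y}\lesssim\|u\|_{L^\infty_y}^{\alpha-1}\|u\|_{H^\sigma_y}\lesssim\|u\|_{H^\beta_y}^{3(\alpha-1)/2}\|u\|_{H^1_y}^{(3-\alpha)/2}.
\]
Let $V=\sum_{L\ge1}V_L$ be the dyadic decomposition in the frequency of $y$. By H\"older's inequality in $x$,
\begin{equation}\label{VL}
\|V_L(t)\|_{L^2_{x,y}}\lesssim L^{-\sigma}\omega(t)^{3(\alpha-1)/4},\qquad\tfrac34\le\tfrac34(\alpha-1)\le\tfrac56 .
\end{equation}
For fixed $k$ and $t$ the series converges in $L^{2r/\alpha}_xL^\infty_y$, by \eqref{fk} and continuity in $y$. We may therefore insert it in $\mathcal B(t_0)$.

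\emph{Step 2: one dyadic piece.} For $\tau\in2^{\mathbb Z}$ let $I=[t_0-\tau,t_0+\tau]$. Consider
\[
\mathcal B_{\tau,L,L'}=\iint_{s,s'\in I,\ |s-s'|\ge\tau/2}\big|\big\langle e^{i(s'-s)\Delta}(V_Lz)(s),(V'_{L'}z')(s')\big\rangle_{L^2}\big|\,ds\,ds',
\]
where $Vz$ and $V'z'$ are two terms as above. By symmetry we may assume $L\le L'$.

Partition $\mathbb Z$ into intervals $C$ of length $L'$, let $P_C$ be the Fourier projections on $\T$, and put $\mathcal Sh=(\sum_C\|P_Ch\|_{L^6(\T)}^2)^{1/2}$. Only the frequencies of $z'$ within $O(L')$ of $C$ contribute to $\langle P_Ch,V'_{L'}z'\rangle_{L^2_y}$. By the H\"older and Cauchy--Schwarz inequalities,
\[
|\langle h,V'_{L'}z'\rangle_{L^2_y}|\lesssim\mathcal Sh\,\|V'_{L'}\|_{L^3_y}\|z'\|_{L^2_y}.
\]
Bourgain's estimate \cite{Bo} states that $\|e^{it\partial_y^2}P_Ch\|_{L^6(\T\times\T)}\lesssim_\nu(L')^\nu\|P_Ch\|_{L^2}$ for every $\nu>0$, uniformly in the position of $C$. With Minkowski's inequality and periodicity in time, it gives
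\[
\|\mathcal S(e^{i(s'-s)\partial_y^2}h)\|_{L^6_{s'}(I)}\lesssim(L')^\nu(1+\tau)^{1/6}\|h\|_{L^2}.
\]

The kernel of $e^{i(s'-s)\Delta_x}$ is $O(\tau^{-3/2})$. We apply the last two estimates to $h=(V_Lz)(s,x,\cdot)$ for each fixed $(s,x)$, and then integrate in $(s,x)$. This yields
\[
\mathcal B_{\tau,L,L'}\lesssim\tau^{-3/2}(1+\tau)^{1/6}(L')^\nu\|V_L\|_{L^1_IL^2_xL^\infty_y}\|V'_{L'}\|_{L^{6/5}_IL^2_xL^3_y}.
\]
By Bernstein's inequality, \eqref{VL}, Jensen's inequality and \eqref{avg},
\[
\mathcal B_{\tau,L,L'}\lesssim L^{\frac12-\sigma}(L')^{\frac16-\sigma+\nu}\,\tau^{1/3}(1+\tau)^{1/6}\max(T,\tau)^{-9/8}.
\]
Since $\sigma>\frac13$, the sum over $L\le L'$ converges for small $\nu$. Summing over $\tau$ gives $\mathcal B(t_0)\lesssim T^{-5/8}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{B}]
Let $g(t)=e^{-it\Delta}u_k(t)$, let $t_0$ be as in Lemma \ref{dd}, and let $t\ge t_0$. With norms and inner products in $H^1$,
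\begin{align*}
\|g(t)-g(t_0)\|^2={}&\big(\|g(t)\|^2-\|g(t_0)\|^2\big)-2\re\langle g(t)-g(t_0),g(t_0)-u_0\rangle\\
&-2\re\langle g(t)-g(t_0),u_0\rangle .
\end{align*}
By the conservation laws, the first term is at most $2\int G_k(|u_k(t_0)|)$. By Duhamel's formula, the second is at most $2\mathcal B(t_0)$.

In the third term, replace $u_0$ by a trigonometric polynomial $\psi$ in $y$ with Schwartz coefficients in $x$. The error is $O(\|u_0-\psi\|_{H^1})$. Let $\alpha_1=\min(\alpha,1)$. The part of $F_k(u_k)$ where $|u_k|\le1$ is bounded in $L^{2/(1+\alpha_1)}$, and the rest is bounded in $L^1$ by \eqref{split}. Since $m\alpha_1\ge3$, the dispersive estimate gives
\[
|\langle g(t)-g(t_0),\psi\rangle_{H^1}|\le\int_{t_0}^t\big|\langle F_k(u_k(s)),e^{is\Delta}(1-\Delta)\psi\rangle_{L^2}\big|\,ds\le C_\psi\int_T^\infty s^{-3/2}\,ds .
\]

Combining these bounds, for all $t,t'\ge2T$ and all $k$,
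\[
\|e^{-it\Delta}u_k(t)-e^{-it'\Delta}u_k(t')\|_{H^1}^2\lesssim T^{-c}+\|u_0-\psi\|_{H^1}+C_\psi T^{-1/2}.
\]
By weak lower semicontinuity the same bound holds for every limit solution $u$. Choosing first $\psi$ and then $T$, we see that $e^{-it\Delta}u(t)$ is Cauchy in $H^1$ as $t\to\infty$.
\end{proof}

\begin{thebibliography}{99}
\bibitem{BDSW} M. Beceanu, Q. Deng, A. Soffer and Y. Wu, \emph{Large global solutions for nonlinear Schr\"odinger equations III, energy-supercritical cases}, arXiv:1901.07709.
\bibitem{Bo} J. Bourgain, \emph{Fourier transform restriction phenomena for certain lattice subsets and applications to nonlinear evolution equations I}, Geom. Funct. Anal. 3 (1993), 107--156.
\bibitem{CL} L. Caffarelli and Y. Y. Li, \emph{A Liouville theorem for solutions of the Monge--Amp\`ere equation with periodic data}, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire 21 (2004), 97--120.
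\bibitem{CW} T. Cazenave and F. Weissler, \emph{Rapidly decaying solutions of the nonlinear Schr\"odinger equation}, Comm. Math. Phys. 147 (1992), 75--100.
\bibitem{CKSTT} J. Colliander, M. Keel, G. Staffilani, H. Takaoka and T. Tao, \emph{Global well-posedness and scattering for the energy-critical nonlinear Schr\"odinger equation in $\R^3$}, Ann. of Math. 167 (2008), 767--865.
\bibitem{GV} J. Ginibre and G. Velo, \emph{The global Cauchy problem for the non linear Schr\"odinger equation revisited}, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire 2 (1985), 309--327.
\bibitem{HP} Z. Hani and B. Pausader, \emph{On scattering for the quintic defocusing nonlinear Schr\"odinger equation on $\R\times\T^2$}, Comm. Pure Appl. Math. 67 (2014), 1466--1542.
\bibitem{KT} M. Keel and T. Tao, \emph{Endpoint Strichartz estimates}, Amer. J. Math. 120 (1998), 955--980.
\bibitem{KV} R. Killip and M. Visan, \emph{Energy-supercritical NLS: critical $\dot H^s$-bounds imply scattering}, arXiv:0812.2084.
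\bibitem{K} A. V. Kolesnikov, \emph{On Sobolev regularity of mass transport and transportation inequalities}, arXiv:1007.1103.
\bibitem{Li} Y. Y. Li, \emph{Some existence results for fully nonlinear elliptic equations of Monge--Amp\`ere type}, Comm. Pure Appl. Math. 43 (1990), 233--271.
\bibitem{Luo} Y. Luo, \emph{Critical scattering for the nonlinear Schr\"odinger equation on waveguide manifolds}, arXiv:2506.00442.
\bibitem{MRRS} F. Merle, P. Rapha\"el, I. Rodnianski and J. Szeftel, \emph{On blow up for the energy super critical defocusing nonlinear Schr\"odinger equations}, Invent. Math. 227 (2022), 247--413.
\bibitem{RV} E. Ryckman and M. Visan, \emph{Global well-posedness and scattering for the defocusing energy-critical nonlinear Schr\"odinger equation in $\R^{1+4}$}, Amer. J. Math. 129 (2007), 1--60.
\bibitem{S} D. Serre, \emph{Divergence-free positive symmetric tensors and fluid dynamics}, arXiv:1705.00331.
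\bibitem{T1} T. Tao, \emph{On the asymptotic behavior of large radial data for a focusing non-linear Schr\"odinger equation}, Dyn. Partial Differ. Equ. 1 (2004), 1--48.
\bibitem{T2} T. Tao, \emph{A (concentration-)compact attractor for high-dimensional non-linear Schr\"odinger equations}, Dyn. Partial Differ. Equ. 4 (2007), 1--53.
\bibitem{TV} N. Tzvetkov and N. Visciglia, \emph{Well-posedness and scattering for nonlinear Schr\"odinger equations on $\R^d\times\T$ in the energy space}, Rev. Mat. Iberoam. 32 (2016), 1163--1188.
\bibitem{Z} Z. Zhao, \emph{On scattering for the defocusing nonlinear Schr\"odinger equation on waveguide $\R^m\times\T$ (when $m=2,3$)}, arXiv:1712.01266.
\end{thebibliography}

\end{document}
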